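# Base-Pair Maximization with Planar Pseudoknots Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of RNA folding in the base-pair (Nussinov) model when pseudoknots are allowed, but must be *planar*, *bi-secondary* (drawable on two pages), or *3-noncrossing*.

Maximizing the number of base pairs takes polynomial time if pseudoknots are forbidden, and also if they are unrestricted. For the three intermediate classes, the known hardness proofs need scores that reward stacked pairs.

We prove that it is NP-complete to decide whether every base of a sequence over {A, C, G, U} can be paired in a planar structure, or in a bi-secondary one. This holds for every minimum hairpin length θ ≥ 1, with or without wobble pairs. We prove the same for 3-noncrossing structures and every θ ≥ 3, which includes the customary value θ = 3. The hairpin constraint is necessary: for θ = 0 all three problems take linear time, although they become NP-complete again over six letters. Finally, we show that with 12θ + 6 pages the page restriction costs nothing, so the problem is again polynomial.

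## 1 Introduction

Let ω be a word over {A, C, G, U}. A *structure* on ω is a matching of its positions in which matched letters are complementary and enclose at least θ other positions. The constant θ is the *minimum hairpin length*. Two crossing pairs form a *pseudoknot*. The *base-pair maximization* problem asks for a structure with as many pairs as possible, within a prescribed class of structures.

This is the simplest model of RNA folding, and its two extreme cases have long been understood. Without pseudoknots it is solved in cubic time by the dynamic program of Nussinov and Jacobson [14]. With arbitrary pseudoknots it is a maximum matching problem [17].

Neither extreme describes real molecules well, and several classes in between have been proposed. Haslinger and Stadler [7] introduced *bi-secondary* structures, which are unions of two pseudoknot-free structures. Witwer *et al.* [18] predict them heuristically. Akutsu [1] and Ieong *et al.* [9] considered the larger class of *planar* structures. Huang *et al.* [8] gave a folding algorithm for *3-noncrossing* structures, in which no three pairs cross mutually.

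Folding with pseudoknots is NP-hard in several richer energy models. This was shown by Lyngsø and Pedersen [13], Akutsu [1], Ieong *et al.* [9], Lyngsø [12], and Sheikh *et al.* [16]; see [4] for a comparison of the earlier proofs. In all these results the score of a pair depends on the neighboring pairs.

Other hardness results concern different problems. It is NP-hard to find a largest two-page subset of an arbitrary list of candidate arcs [11], and to compute the page number of a given structure [5]. The closest result is by Alkan *et al.* [2], who proved that base-pair maximization is NP-hard for two interacting strands. There the two intramolecular families of pairs and the intermolecular family must each be crossing-free, so the family of a pair is dictated by its endpoints. To our knowledge, base-pair maximization for one strand has remained open in all three classes above.

The obstacle is that RNA has only two kinds of Watson–Crick pairs. If θ = 0, one can put all A–U pairs on one page and all C–G pairs on the other, and lose nothing. A hardness proof must therefore rest on the hairpin constraint, although that constraint only forbids a few very short pairs.

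In this paper we show that the hairpin constraint is enough. For every θ ≥ 1, deciding whether all bases can be paired is NP-complete for bi-secondary and for planar structures. For every θ ≥ 3, it is NP-complete for 3-noncrossing structures. Under the Exponential Time Hypothesis (ETH), none of these problems can be solved in time $2^{o(\sqrt N)}$ on sequences of length $N$.

We also determine what happens for θ = 0. The three problems then take linear time over the RNA alphabet, and are NP-complete once a third pair of complementary letters is available. Table 1 summarizes the results.

Two ingredients of our reduction have precedents. Passing information along a chain of blocks by nested matchings on alternating pages is a device used for RNA in [1, 2], and for partitioned book embeddings by Angelini *et al.* [3]. One of our gadgets computes a variant of the switch gate of Fredkin and Toffoli [6]. The new part is the way the sequence forces the page of each pair and confines each fold to a single turning point.

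Section 2 contains the definitions. Section 3 proves the hardness of an auxiliary problem on words, and Section 4 reduces that problem to folding. Section 5 treats θ = 0 and many pages. Section 6 lists the cases that remain open.

| Structures | Letters | θ | Complexity |
|---|---|---|---|
| pseudoknot-free | 4 | any | $O(N^3)$ [14] |
| unrestricted | 4 | any | polynomial [17] |
| bi-secondary, planar | 4 | ≥ 1 | **NP-complete** (Th. 1) |
| 3-noncrossing | 4 | ≥ 3 | **NP-complete** (Th. 2) |
| bi-secondary, planar, 3-noncrossing | 4 | 0 | $O(N)$ (Th. 3) |
| bi-secondary, planar, 3-noncrossing | 6 | any | **NP-complete** (Th. 4) |
| $k$ pages, $k\ge 12\theta+6$ | 4 | any | polynomial (Th. 5) |

**Table 1.** Complexity of base-pair maximization.

## 2 Preliminaries

The letters A and U are *complementary*, and so are C and G. For a word $w$, we write $w^R$ for its reversal and $\mathrm{rc}(w)$ for the word obtained by complementing every letter of $w^R$. A *run* is a maximal factor of equal letters.

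Fix an integer θ ≥ 0, and let $\omega=\omega_1\cdots\omega_N$. A pair of positions $(i,j)$ is *admissible* if $j-i>\theta$ and $\omega_i,\omega_j$ are complementary. In the model with *wobble pairs*, the letters may also be G and U. Our results on the RNA alphabet hold in both models. A *structure* is a set of disjoint admissible pairs. It is *perfect* if every position is paired.

A pair $(i,j)$ *covers* the positions strictly between $i$ and $j$. Pairs $(i,j)$ and $(i',j')$ *cross* if $i<i'<j<j'$. A structure is:

- *$k$-page* if it is a union of $k$ crossing-free sets, called *pages*;
- *bi-secondary* if it is 2-page;
- *planar* if its pairs, together with the *backbone* edges $(i,i+1)$, form a planar multigraph;
- *3-noncrossing* if no three of its pairs cross mutually.

Bi-secondary structures are both planar and 3-noncrossing.

For a class of structures, **Perfect Folding** asks whether a given word has a perfect structure in that class. For each of the classes above, the structure itself is a certificate, so the problem is in NP. In the *weighted* maximization problem, pairs score fixed positive values $w_{AU}$, $w_{CG}$ and $w_{GU}$ according to their letters.

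We reduce from the following form of **Exact Cover**. Given $m\ge1$ elements, subsets $S_1,\dots,S_n$ of them, and an integer $1\le K\le n$, are there $K$ of the subsets that together contain every element exactly once?

There is a reduction from 3SAT to this problem in which $n+m$ is linear in the size of the formula. Take one element for each variable, each clause, and each occurrence of a literal. For each variable and truth value, take the set consisting of the variable and of its occurrences that this value makes false. For each clause and each nonempty subset of its occurrences, take the set consisting of the clause and that subset. Let $K$ be the number of variables plus the number of clauses. Exact covers then correspond to satisfying assignments, and each has $K$ sets. Hence the problem is NP-hard and, by [10], it has no $2^{o(n+m)}$-time algorithm unless ETH fails.

## 3 Twin Equations

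We first prove hardness for a problem that involves no folding. It asks to delete letters from four words so that two equations hold.

A *template* is a word over {A, U} in which each letter is either *fixed* or *optional*. We write $[b]$ for an optional letter $b$. Templates must satisfy three conditions.

- **(T1)** For each optional letter there is a letter $b$ such that four fixed copies of $b$ immediately precede it and four immediately follow it. The optional letter is *plain* if it equals $b$, and a *marker* otherwise.
- **(T2)** Each fixed letter belongs to a factor of four equal fixed letters.
- **(T3)** The template begins with the fixed letters AAAAU.

An instance of **Twin Equations** consists of four templates $u,v,u',v'$. The templates $u$ and $u'$ have equally many optional letters, and the $i$-th optional letters of the two are called *twins*. The same holds for $v$ and $v'$. Twins must be complementary, and they must not both be markers. A *solution* deletes some pairs of twins so that the remaining words satisfy $u=v$ and $u'=v'$.

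**Lemma 1.** *An instance of Exact Cover can be transformed in polynomial time into an equivalent instance of Twin Equations of total length $O((n+m)^2)$.*

*Proof.* We describe small equations called gates, arrange them in layers, and then concatenate them into two equations. We identify an optional letter with the value 1 if it is kept and 0 if it is deleted.

**Gates.** A gate consists of two words, its *input side* and its *output side*. All its fixed letters equal one *base letter*. The gate is *satisfied* if its sides are equal after the deletions.

A *sum gate* with base letter $b$ has sides
$$b^{\alpha}\,([b]\,b^4)^p \qquad\text{and}\qquad b^{\beta}\,([b]\,b^4)^q ,\qquad \alpha,\beta\ge4 .$$
It is satisfied exactly when the sum of its $p$ inputs minus the sum of its $q$ outputs equals $\beta+4q-\alpha-4p$. By choosing α and β we can prescribe any integer $\kappa$ for this difference, with a gate of length $O(p+q+|\kappa|+1)$. We allow $p=0$ and $q=0$. All optional letters of a sum gate are plain.

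Let $B=([\mathrm A]\,\mathrm A^4)^4$. The *switch gate* has base letter A and sides
$$\mathrm A^4\,B\,[\mathrm U]\,\mathrm A^8\,[\mathrm U]\,\mathrm A^{24}
\qquad\text{and}\qquad
\mathrm A^{20}\,[\mathrm U]\,\mathrm A^4\,[\mathrm U]\,\mathrm A^4\,[\mathrm U]\,\mathrm A^4\,[\mathrm U]\,\mathrm A^4\,B .$$
Each side has 52 fixed letters. Number the input markers $0,1$ and the output markers $0,1,2,3$. Let $\sigma$ and $\sigma'$ be the numbers of optional letters kept in the input and output copies of $B$. Input marker $c$ is preceded by $20+\sigma+8c$ letters A, and output marker $j$ by $20+4j$. This gives the following property.

> **(S)** Suppose that $c$ is the only input marker kept. Then the switch gate is satisfied if and only if $\sigma=\sigma'\in\{0,4\}$ and the only output marker kept is $j=2c+\sigma/4$.

**Layers.** We use one *item* for each set and one for each element. Initially the $n$ set items are listed before the $m$ element items. In a *round*, every set item that is immediately followed by an element item changes places with it. The $i$-th set and the $j$-th element do so in round $n-i+j$. Thus, within $R=n+m-1$ rounds, every set passes every element exactly once.

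We define lists $L_0,\dots,L_{2R+2}$ of optional letters, called *layers*. The first and the last are empty. Every other layer contains a group of letters for each item, in the current order of the items. A set item has four letters A. An element item has two letters U, denoted $z_0,z_1$, except directly after a switch gate, when it has four, denoted $z_0,\dots,z_3$.

*Transition* $t$, for $0\le t\le 2R+1$, is a sequence of gates whose inputs are $L_t$ and whose outputs are $L_{t+1}$, both in order. To *copy* a set item means to equate the sums of its four old and its four new letters by a sum gate. To copy an element item means to equate each of its two letters with its new version by a sum gate. Primes denote new letters.

- Transition $0$ uses sum gates to require that the letters of all set items add up to $4K$, and that $z'_0=1$ and $z'_1=0$ for each element.
- Transition $2\rho-1$, for $1\le\rho\le R$, has a switch gate for each set and element that change places in round ρ. The copies of $B$ carry the set and the markers carry the element. All other items are copied.
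- Transition $2\rho$ reduces each element that has just passed a set $S_i$ to two letters, by the sum gates below. All other items are copied.
$$\begin{array}{ll}
z_0+z_1=z_0',\quad z_2+z_3=z_1' & \text{if the element is not in } S_i,\\[2pt]
z_0=z_0',\quad z_1+z_2=z_1',\quad z_3=0 & \text{if the element is in } S_i .
\end{array}$$
- Transition $2R+1$ requires that the letters of all set items add up to $4K$, and that $z_0=0$ and $z_1=1$ for each element.

Suppose that all gates are satisfied. By induction on the layers and by (S), each element item keeps exactly one letter in each layer, and each set item keeps the same number of letters in all layers. That number is 0 or 4, since every set goes through a switch gate. Call a set *chosen* if it is 4. By transition 0, exactly $K$ sets are chosen.

When an element with $z_c=1$ passes a set, it leaves the switch gate with $z_{2c+x}=1$, where $x$ indicates whether the set is chosen. The next transition returns it to $z_c=1$ if it is not in the set. If it is in the set, that transition requires $c+x\le1$ and yields $z_{c+x}=1$. So the index of the kept letter counts the chosen sets passed so far that contain the element. By the last transition, the chosen sets form an exact cover.

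Conversely, suppose that $K$ sets form an exact cover. Keep all letters of these sets and none of the other sets, and keep the letters of the elements as just described. Then all gates are satisfied.

**The two equations.** List the gates of the even transitions in order. Separately, list the gates of the odd transitions in order, and complement all their letters. Insert *dummy gates*, both of whose sides are $b^4$, so that each list starts with a dummy gate with $b=\mathrm A$ and consecutive gates have different base letters.

Let $u$ and $v$ be the concatenations of the input sides and of the output sides of the first list. Let $v'$ and $u'$ be the concatenations of the input sides and of the output sides of the second list.

These four words satisfy (T1)–(T3). Since $L_0$ and $L_{2R+2}$ are empty, the optional letters of both $u$ and $u'$ are $L_2,L_4,\dots,L_{2R}$. Those of both $v$ and $v'$ are $L_1,L_3,\dots,L_{2R+1}$. Twins are therefore the two occurrences of one letter of a layer. They are complementary, and the one in $u$ or $v$ is plain. Each transition has length $O(n+m)$, which gives the bound on the total length.

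It remains to see that the two equations hold exactly when all gates are satisfied. One direction is immediate. For the other, note that after any deletions a side of a gate consists of runs of its base letter, of length at least four, separated by single markers. Hence the boundaries between gates are exactly the places where two runs of length at least two meet. Equal concatenations are thus cut into equal sides. ∎

## 4 Planar and Bi-Secondary Folding

We now turn an instance $u,v,u',v'$ of Twin Equations into an RNA sequence ω. In the intended structure, one page checks the two equations. The other page pairs each deleted letter with its twin.

**Blocks.** Cut a template between every two consecutive equal letters, and call the pieces *blocks*. A block is *long* if it has more than one letter. By (T2), a fixed letter cannot lie in the interior of a block. Together with (T1) and (T2), this gives two facts.

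- **(B1)** A long block consists either of two fixed letters, or of a marker and its two fixed neighbors. Every marker lies in such a block. Complementary letters of one block are adjacent.
- **(B2)** A long block has at least two fixed one-letter blocks on each side. A plain letter is a block by itself, lying between two fixed one-letter blocks equal to it. The first and last blocks are single fixed letters.

Set $F=u\cdot\mathrm{rc}(v)$ and $H=u'\cdot\mathrm{rc}(v')$, where letters remain fixed or optional. In each of these words, the junction of the two factors is its *turn*, and its blocks are those of the two factors. Both words begin with A and end with U. The $i$-th optional letter of $F$ and the $i$-th optional letter of $H$ are twins, and they are complementary.

**Cells.** We distribute the blocks over $M$ *cells* $(F_i,H_i)$. Each entry is one block or is empty. We require the following.

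- **(C1)** The nonempty $F_i$ are the blocks of $F$ in order, and the nonempty $H_i$ are the blocks of $H$ in order.
- **(C2)** Twins lie in the same cell, and a cell without twins contains at most one block.
- **(C3)** A long block and its two neighboring blocks lie in three consecutive cells.
- **(C4)** In each of $F$ and $H$, at least θ empty entries separate the two blocks at the turn.
- **(C5)** $M$ is even, and the first $M/2$ cells are empty.

To obtain such cells, group each long block with its two neighbors. By (B2) the groups are disjoint, and they do not contain the blocks at the turns. Process the pairs of twins in order. Before each pair, and after the last, place the pending groups and blocks of $F$ in new cells, and then those of $H$. Next, place the two twins in one cell. If one of them is a marker, its group takes three cells and its plain twin goes in the middle one.

Finally, insert θ empty cells after the last block of $u$ and after the last block of $u'$, and add empty cells at the front to meet (C5). These insertions split no group, and $M=O(|F|+|H|+\theta)$.

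In a cell with two blocks, each block is an optional letter alone or a marker between two copies of the other letter. At least one of the two is a single letter. Hence:

- **(C6)** Complementary letters in different blocks of one cell are twins.

**The sequence.** With $L=|F|+|H|+\theta+1$, define
$$\omega=\mathrm A^{L}\;\;\mathrm C\,F_1\,\mathrm C\,F_2\cdots\mathrm C\,F_M\,\mathrm C\;\;\mathrm U^{2L}\;\;\mathrm G\,H_M^R\,\mathrm G\cdots H_2^R\,\mathrm G\,H_1^R\,\mathrm G\;\;\mathrm A^{L}.$$
The factors $\mathrm A^L$, $\mathrm U^{2L}$, $\mathrm A^L$ are the *first*, *middle* and *last reservoir*. We regard the letters of $F$ and $H$ as positions of ω. A pair *covers the turn* of $F$ if it covers the letters C between the two blocks at that turn, and similarly for $H$.

Reversing ω and exchanging C with G exchanges the roles of $F$ and $H$. We use this symmetry to argue about $F$ only.

**Lemma 2.** *If the instance of Twin Equations has a solution, then ω has a perfect bi-secondary structure.*

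*Proof.* The first reservoir, the kept letters of $F$, and the left half of the middle reservoir spell $z\cdot\mathrm{rc}(z)$, where $z$ is $\mathrm A^L$ followed by the kept letters of $u$. Pair these letters in nested fashion. Do the same symmetrically for $H$, using the right half of the middle reservoir. The two families lie in disjoint intervals, and they form the first page. Each of their pairs covers a turn, so it is admissible by (C4).

On the second page, pair the $i$-th C from the left with the $i$-th G from the right, for all $i$. Also pair each deleted letter with its twin. By (C2), these pairs are nested. They all cover the middle reservoir, so they are admissible. ∎

For the converse, we first record what every perfect structure must contain.

**Lemma 3.** *In a perfect structure on ω, each C is paired with a G and each G with a C. Some pair $a_1$ joins the first reservoir to the middle one, and some pair $a_2$ joins the middle reservoir to the last one.*

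*Proof.* A letter C can only be paired with a G, and there are equally many of the two. In particular, no wobble pair occurs. Each outer reservoir has $L$ letters A, while fewer than $L$ letters U lie outside the middle reservoir. ∎

We call the C–G pairs *rungs*. A pair is *left* if one of its ends is in $F$ and the other is in $F$, in the first reservoir, or in the middle reservoir. *Right* pairs are defined symmetrically for $H$. A perfect structure is *tidy* if:

- **(a)** each letter of $F$ or $H$ is in a left pair, is in a right pair, or is paired with its twin;
- **(b)** each left pair covers the turn of $F$, and each right pair covers the turn of $H$;
- **(c)** after each reservoir is shrunk to one position, no two left pairs cross and no two right pairs cross.

**Lemma 4.** *If ω has a tidy perfect structure, then the instance of Twin Equations has a solution.*

*Proof.* Delete the twins that are paired with each other. Let $l_1,\dots,l_p$ be the kept letters of $u$, and let $r_1,\dots,r_q$ be those of $\mathrm{rc}(v)$. Number both lists outward from the turn. By (a) and (b), each $l_i$ is paired with some $r_j$ or with the middle reservoir. Each $r_j$ is paired with some $l_i$ or with the first reservoir.

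We show that $l_i$ is paired with $r_i$ for all $i\le\min(p,q)$. At the first index where this fails, the partner of $l_i$ would lie to the right of $r_i$, and the partner of $r_i$ to the left of $l_i$. This contradicts (c).

Any remaining $l_i$ is paired with the middle reservoir, so it is an A. Any remaining $r_j$ is paired with the first reservoir, so it comes from an A of $v$. Hence, after the deletions, one of $u$ and $v$ equals the other preceded by $\mathrm A^h$ for some $h\ge0$. Both begin with AAAAU, so $h=0$ and $u=v$. By symmetry, $u'=v'$. ∎

We can now prove the main result.

**Theorem 1.** *For every fixed θ ≥ 1, Perfect Folding over {A, C, G, U} is NP-complete for bi-secondary structures and for planar structures.*

*Proof.* Both problems are in NP, and ω is constructed in polynomial time. By Lemmas 1, 2 and 4, it suffices to show that every perfect planar structure on ω is tidy. This settles both classes, since bi-secondary structures are planar.

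Embed the graph of such a structure in the sphere, and contract the three reservoirs to vertices $s$, $c$, $e$. Let $\Gamma_1$ be the cycle formed by $a_1$ and the backbone from $s$ to $c$. Let $\Gamma_2$ be the cycle formed by $a_2$ and the backbone from $c$ to $e$.

These cycles share only the vertex $c$, so their union has three faces, each an open disk. One face $D_1$ is bounded by $\Gamma_1$, and one face $D_2$ by $\Gamma_2$. The boundary of the third face $D_0$ runs from $c$ once around $\Gamma_1$ and then once around $\Gamma_2$. Every other pair is a chord of one of these faces.

*Conditions (a) and (c).* The rungs join $\Gamma_1-c$ to $\Gamma_2-c$, so they lie in $D_0$. They are disjoint chords between two disjoint intervals of its boundary. There are therefore two cases: for all $i$, the $i$-th C from the left is paired with the $i$-th G from the right; or, for all $i$, it is paired with the $i$-th G from the left.

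In both cases the rungs cut $D_0$ into $M$ regions between consecutive rungs and two end regions. The end regions have no letter of $F$ or $H$ on their boundaries. The letters of $F$ and $H$ on the boundary of the $i$-th inner region are those of $F_i$ and $H_i$ in the first case. In the second case they are those of $F_i$ and $H_{M+1-i}$, and one of these entries is empty by (C5).

No pair has both ends in one block, by (B1) and θ ≥ 1. So in the first case (C6) shows that every pair in $D_0$ with an end in $F$ or $H$ joins twins. In the second case there is no such pair at all.

Every other pair with an end in $F$ lies in $D_1$, and is thus a left pair. Symmetrically, every other pair with an end in $H$ is a right pair in $D_2$. This proves (a). Chords of one disk do not cross, which proves (c).

*Condition (b).* Suppose that some left pair does not cover the turn. Choose one with the fewest vertices between its ends along the contracted backbone. No letter of $F$ between its ends is in a left pair, since by (c) that pair would be a smaller counterexample. By (a), all letters of $F$ between its ends are therefore optional. By (T1), there is at most one of them. Three cases remain.

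- One optional letter lies between the ends. Then the ends are its two neighbors in $F$, which are equal letters.
- The ends are a reservoir and the nearest letter of $F$. These are equal letters, since $F$ begins with A and ends with U.
- The ends are consecutive letters of $F$ on the same side of the turn. If they are complementary, they lie in one block and are adjacent in ω.

In no case is the pair admissible. This proves (b) for left pairs, and symmetry gives it for right pairs. ∎

The proof shows that Perfect Folding is NP-hard for every class that contains the bi-secondary structures and is contained in the planar ones.

### 4.1 3-Noncrossing Folding

A 3-noncrossing structure need not be planar, so the disks used above are not available. The rungs take over their role, and (C3) excludes the additional short pseudoknots.

**Theorem 2.** *For every fixed θ ≥ 3, Perfect Folding over {A, C, G, U} is NP-complete for 3-noncrossing structures.*

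*Proof.* We use the same sequence ω. By Lemmas 1, 2 and 4, it suffices to show that every perfect 3-noncrossing structure on ω is tidy.

Each rung crosses both $a_1$ and $a_2$, so no two rungs cross. Hence the $i$-th C from the left is paired with the $i$-th G from the right.

*Condition (a).* Consider a pair with one end in $F$ and the other in $H$ or in the last reservoir. It crosses $a_1$, so it crosses no rung. Its ends therefore lie in one cell, and they are twins by (C6). Every other pair with an end in $F$ is a left pair. The symmetric argument with $a_2$ completes the proof of (a).

A left pair that covers a letter C crosses the rung at that letter. Consequently:

> (∗) Two left pairs that cover a common letter C do not cross.

*Condition (b).* Suppose that $(i,j)$ is a shortest left pair not covering the turn. Its ends are not in one block, by (B1).

Suppose that a block lying strictly between the blocks or reservoirs of $i$ and $j$ contains a fixed letter. By (a), this letter is in a left pair. That pair is not nested in $(i,j)$, by minimality, so it crosses $(i,j)$. It also covers one of the two letters C adjacent to its block, and $(i,j)$ covers both. This contradicts (∗).

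So every block in between is a plain optional letter. If there is such a block, then (B2) shows that $i$ and $j$ are its two neighbors in $F$, which are equal letters. If one end lies in a reservoir, the other is the nearest letter of $F$, and again the letters are equal.

In the remaining case, $i$ and $j$ lie in consecutive blocks on the same side of the turn. The facing letters of these blocks are equal, so one of the blocks must be long. By (B2) and (C3), the other is a single letter, and exactly one C separates the two blocks. The only letter of the long block complementary to that single letter is the second one, counted from the C. Hence $j-i=3\le\theta$, and the pair is not admissible. This proves (b), by symmetry.

*Condition (c).* By (b), all left pairs cover a common C, so they do not cross, by (∗). Shrinking the reservoirs creates no crossing. The same holds for right pairs. ∎

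**Corollary 1.** *In the settings of Theorems 1 and 2:*

1. *base-pair maximization is NP-hard, also with any weights satisfying $w_{GU}<w_{AU}+w_{CG}$;*
2. *the minimum number of unpaired bases cannot be approximated within any factor in polynomial time, unless P = NP;*
3. *Perfect Folding has no $2^{o(\sqrt N)}$-time algorithm, unless ETH fails.*

*Proof.* Write $n_b$ for the number of letters $b$ in ω. We have $n_C=n_G$. If $n_A\ne n_U$, there is no perfect structure, and we replace ω by the negative instance AU. So assume $n_A=n_U$. A structure with $g$ wobble pairs has weight at most
$$(n_U-g)\,w_{AU}+(n_G-g)\,w_{CG}+g\,w_{GU}.$$
Thus the weight $n_Uw_{AU}+n_Gw_{CG}$ is attained exactly by the perfect structures, which proves the first claim. The second holds because it is NP-hard to decide whether the minimum is zero. The third follows from $N=O((n+m)^2)$. ∎

## 5 Folding with Short Hairpins or Many Pages

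We now examine the hypotheses of Theorem 1. We begin by showing that θ ≥ 1 cannot be dropped.

**Theorem 3.** *For θ = 0, some maximum-weight structure on a word over {A, C, G, U} is bi-secondary. Such a structure can be found in $O(N)$ time.*

*Proof.* A structure with $g$ wobble pairs has at most $x=\min(n_A,n_U-g)$ pairs A–U and at most $y=\min(n_C,n_G-g)$ pairs C–G. Try all $g$ with $0\le g\le\min(n_G,n_U)$, or only $g=0$ if wobble pairs are forbidden. Choose the value that maximizes $xw_{AU}+yw_{CG}+gw_{GU}$.

Assign $x$ letters A, $g$ letters G and $x+g$ letters U to the first page. Assign $y$ letters C and $y$ further letters G to the second. On each page, half of the letters are purines (A or G) and half are pyrimidines (C or U). Within a page, any purine can be paired with any pyrimidine.

Scan each page with a stack. If the top letter is of the other kind, pop it and pair it with the current letter. Otherwise push the current letter. The stack only ever holds letters of one kind, so it is empty at the end. The result is crossing-free on each page and attains the upper bound. ∎

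This argument needs a separate page for each kind of Watson–Crick pair. With a third kind, hardness returns without any help from θ.

**Theorem 4.** *Add two complementary letters X and Y to the alphabet. For every fixed θ ≥ 0, Perfect Folding over these six letters is NP-complete for bi-secondary, for planar, and for 3-noncrossing structures.*

*Proof.* Construct the blocks, the cells and ω as in Section 4, and then rename letters. In $u$ and $v$, replace U by X. In $u'$ and $v'$, replace A by Y. Form $\mathrm{rc}(v)$ and $\mathrm{rc}(v')$ with the new letters, and leave the reservoirs unchanged.

The renaming is injective on each equation, so it preserves the solutions. Twins remain complementary, and (C6) remains true. Lemmas 2 and 3 hold with the same proofs. So does Lemma 4, because $u,v$ now begin with AAAAX and $u',v'$ begin with YYYYU.

In Theorems 1 and 2, the bound on θ and the identity of the letters were otherwise used only to exclude two kinds of pairs:

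- pairs with both ends in $F$, or both in $H$, on the same side of the turn, including pairs within a block;
- pairs between a reservoir and the nearest letter of $F$ or $H$.

Each side of a turn now uses only letters of {A, X} or only letters of {U, Y}, which excludes the first kind. The first letters of $F$ and $H$ are A and Y, and they face reservoirs of letters A. Their last letters are U and X, and they face the reservoir of letters U. This excludes the second kind. Hence every perfect planar or 3-noncrossing structure is again tidy. ∎

For θ = 0 and no wobble pairs, a word has a perfect crossing-free structure exactly when it is trivial in the free group in which complementary letters are inverses. Theorems 3 and 4 therefore decide the complexity of testing whether a word is a shuffle of two trivial words. The test takes linear time in the free group of rank two and is NP-complete in rank three. NP-completeness for shuffles of specially constructed context-free languages goes back to Ogden *et al.* [15].

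Finally, Theorem 1 does not extend to arbitrarily many pages.

**Theorem 5.** *For every θ, some maximum-weight structure on a word over {A, C, G, U} has at most $12\theta+6$ pages. Hence base-pair maximization for $k$-page structures is polynomial when $k\ge12\theta+6$.*

*Proof.* Compute an unrestricted optimum by maximum-weight matching. The *type* of a pair $(i,j)$ is the ordered pair $(\omega_i,\omega_j)$. There are at most six types.

Suppose that two pairs $(i,j)$ and $(i',j')$ of one type satisfy $i<i'$, $j<j'$ and $|j-i'|>\theta$. Replace them by $(i,j')$ and the pair joining $i'$ and $j$. The new pairs are admissible and have the same total weight. The sum of the squared lengths of the pairs strictly increases, so this step can be applied at most $N^3$ times. Afterwards, any two non-nested pairs of one type with $i<i'$ satisfy $|j-i'|\le\theta$.

Fix a type, and let $h$ be the largest left end of a pair of that type. Every right end of that type is at least $h-\theta$. The pairs whose right ends exceed $h+\theta$ are mutually nested, so they fit on one page. At most $2\theta$ pairs remain, since $h$ is not a right end. Giving each its own page, we use at most $2\theta+1$ pages per type. ∎

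## 6 Conclusions

We have shown that counting base pairs, with no stacking energies, already makes RNA folding NP-complete for planar, bi-secondary and 3-noncrossing pseudoknots. This holds for the natural alphabet and the customary hairpin length. For planar and bi-secondary structures the classification in θ is complete: the problem takes linear time for θ = 0 and is NP-complete for every θ ≥ 1. The restriction on pseudoknots is the source of the difficulty, because the unrestricted problem is polynomial, and so is the problem with sufficiently many pages.

Two ranges are not covered by our results. The first is 3-noncrossing folding over four letters with θ ∈ {1, 2}. There our sequences admit small pseudoknots at the long blocks, so a different encoding would be needed. The second is $k$-page folding with θ ≥ 1 and $3\le k<12\theta+6$. In particular, we do not know whether three pages are enough to make the problem tractable.
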